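# On the Lagrangian Structure of Generalized Fifth- and Higher-Order Evolution Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse variational problem is solved for real polynomial equations of Korteweg-de Vries (KdV) type, in potential form and of arbitrary odd order. The multiplier may be a differential operator of any order with arbitrary smooth coefficients. A nonlinear equation of this class is shown to be Lagrangian exactly when it has an explicit gradient form or, up to a shift of the field, belongs to the Sawada-Kotera or Kaup-Kupershmidt hierarchy. The multiplier is unique up to a constant factor, except on the KdV hierarchy, where there are two. In particular, a single multiplier with non-constant coefficients implies integrability. The proof uses a trace formula to construct a negative flow from the multiplier.

## I. Introduction

Fifth-order evolution equations arise when the KdV approximation for long waves is carried to the next order. The family

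$$u_t=u_{5x}+Auu_{3x}+Bu_xu_{2x}+Cu^2u_x \tag{1}$$

contains three integrable equations, each with $A\neq0$:

- the Lax equation [1], with $B=2A$, $C=3A^2/10$;
- the Sawada-Kotera (SK) equation [2], with $B=A$, $C=A^2/5$;
- the Kaup-Kupershmidt (KK) equation [3], with $B=5A/2$, $C=A^2/5$.

Choudhuri, Talukdar and Datta [4] wrote (1) in terms of a potential and showed that it is an Euler-Lagrange equation if and only if $B=2A$. They therefore classed the SK and KK equations as non-Lagrangian. An ansatz for the recursion operator then led them to the Lax hierarchy.

Their test uses one particular multiplier, the total $x$-derivative $D$. Fels and Yasar [5] formulated the problem for general operator multipliers and identified these with symplectic operators. Examples are known. Magri's operator [6] gives a second Lagrangian for KdV [7], a construction recently taken further in [8], and the SK and KK equations have symplectic operators [9,10]. The available classifications go in a different direction. They assume a higher symmetry [11], assume integrability together with the Hamiltonian operator $D$ [12], or list conserved densities of low rank [13]. To our knowledge they do not decide which equations have a multiplier of unrestricted order, even within (1).

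In this work we decide this question for equations of all orders. Put $u=w_x$ and $u_j=D^ju$, and give $u_j$ the weight $j+2$. We consider $u_t=DK$ in the potential form

$$w_t=K=\omega(D)w+\text{nonlinear terms}. \tag{2}$$

Here $\omega$ is a real odd monic polynomial of degree $n\ge3$. The nonlinear terms form a real polynomial in $u,u_1,\dots$ of weight at most $n+1$. Homogeneity is not assumed, so that the Kawahara equation, for example, is included. Equation (1) corresponds to

$$K=u_4+Auu_2+\tfrac12(B-A)u_1^2+\tfrac13Cu^3 .$$

Let $S=\sum r_jD^j$, where the $r_j$ are real smooth functions of $t,x,w,w_x,w_{2x},\dots$. Following [5], we call $S$ a *variational operator* if $S(w_t-K)=\delta L/\delta w$ for some local density $L$. We call (2) *Lagrangian* if it has a nonzero variational operator.

The Lax hierarchy has one homogeneous flow of each odd order. The SK and KK hierarchies have one of each order prime to 6 [1,9,11]. We say that (2) belongs to a hierarchy if it is a linear combination of the potential forms of its flows. We shall need the operators

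$$E=D^3+\tfrac A5(uD+Du), \tag{3}$$

$$F=D^5+\tfrac B5D(uD+Du)D+hD+Dh,\qquad h=\tfrac A5u_2+\tfrac{A(2B-A)}{50}u^2 . \tag{4}$$

**Theorem.** *A nonlinear equation (2) is Lagrangian if and only if one of the following holds.*

*(a) There are a nonzero odd polynomial $s$ and a differential polynomial $H[v]$ such that*

$$K=\omega(D)w+\frac{\delta H}{\delta v}\Big|_{v=s(D)w}. \tag{5}$$

*(b) After a shift $u\to u+c$, the equation belongs to the SK or KK hierarchy.*

*In case (a), $\deg s\le(n-1)/2$. The variational operators are then the multiples of $s(D)$, unless the equation belongs to the Lax hierarchy, where they are the linear combinations of $D$ and $E$. In case (b) they are, after the shift, the multiples of $F$.*

The operators $E$ and $F$ are known. What is new is that the list is complete, with no assumption of integrability and no bound on the order of the equation or of the operator.

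In Sec. II we put the Helmholtz conditions in symbolic form and treat constant coefficients. Sec. III deals with (1). In Sec. IV we construct the negative flow, and in Sec. V we use it to reduce the general equation to (1). Sec. VI contains consequences and concluding remarks.

## II. Helmholtz conditions in symbolic form

We write $K'$ for the Fréchet derivative with respect to $w$, a star for the adjoint, and $\partial_K$ for differentiation along $w_t=K$. If $S$ is variational, the Fréchet derivative of $S(w_t-K)$ is self-adjoint [14]. Restricted to solutions, this condition reads

$$S^*=-S,\qquad \partial_tS+\mathcal L_KS=0,\qquad \mathcal L_KS:=\partial_KS+SK'+K'^*S. \tag{6}$$

We call a solution of (6) an *invariant operator*. We shall find all of them and check that they are variational.

The coefficients of an invariant operator are polynomials in $x,w,w_x,\dots$, depending smoothly on $t$. Indeed, $K'=D^n+O(D^{n-2})$, so the coefficient of $D^{n+j-1}$ in (6) expresses $nDr_j$ through the $r_i$ with $i>j$. If $Dr_j$ is a polynomial, so is $r_j$, and the claim follows by descending induction.

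### Symbols

We use the symbolic method [15,11], with rational symbols allowed, in the spirit of [16]. Substitute $w=\sum\epsilon_i\exp(\xi_ix)$ with $\epsilon_i^2=0$. The coefficient of $\epsilon_1\cdots\epsilon_N$ in $K$, with the exponential removed, is a symmetric polynomial $K_N(\xi_1,\dots,\xi_N)$. It is divisible by $\xi_1\cdots\xi_N$ and has degree at most $n+1-N$. An operator $M$ applied to $\exp(zx)$ similarly has symbols $M_N(z;\xi_1,\dots,\xi_N)$.

For $J\subset[N]=\{1,\dots,N\}$ we write $K(J)$ and $M(z;J)$ for the symbols in the variables indexed by $J$. For nonempty $J$ we call $\xi_J=\sum_{i\in J}\xi_i$ a *partial sum*. With sums over $I\sqcup J=[N]$,

$$(M\tilde M)(z;[N])=\sum M(z+\xi_J;I)\tilde M(z;J),\qquad (MY)([N])=\sum_{J\ne\emptyset} M(\xi_J;I)Y(J),$$

$$(\partial_KY)([N])=\sum_{J\ne\emptyset}K(J)Y(\xi_J,I). \tag{7}$$

Also $K'(z;I)=K(z,I)$ and $M^*(z;I)=M(-z-\xi_I;I)$.

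The same formulas define the operations on formal series with rational symbols. Associativity, the Leibniz rule and the Jacobi identity for $[K,Y]=\partial_KY-\partial_YK$ remain valid, since they only regroup sums over partitions. A *flow* will be a series $(Y_N)_{N\geq1}$ whose linear part $Y_1$ is odd.

For an odd function $f$ put

$$G_f=f(\xi_0)+\dots+f(\xi_N),\qquad \xi_0=-\xi_{[N]},$$

and write $G_m$ when $f=\xi^m$. For $N\ge2$ we have $G_\omega\neq0$. If $K_1=\omega$ and $Y_1=f$, then

$$[K,Y]_N=G_\omega Y_N-G_fK_N+\text{terms bilinear in }K_i,Y_j\ \ (2\le i,j<N). \tag{8}$$

This gives our first uniqueness principle.

**(U1)** *If a flow has $G_\omega\ne0$ for all $N\geq2$, then each odd linear part extends to exactly one flow commuting with it. Any two such flows commute.*

The second statement holds because their bracket commutes with the given flow and has no linear part.

For an operator $S$ independent of $x$, put $\Omega(p,q;[N])=S(q;[N])$, where $p+q+\xi_{[N]}=0$. The symbol of $\mathcal L_KS$ is

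$$\sum_{I\sqcup J}\big[K(p,J)\,\Omega(p+\xi_J,q;I)+K(q,J)\,\Omega(p,q+\xi_J;I)\big]+\sum_{J\ne\emptyset}K(J)\,\Omega(p,q;\xi_J,I). \tag{9}$$

The coefficient of $\Omega_N$ in (9) is $G=\omega(p)+\omega(q)+\sum\omega(\xi_i)$.

**(U2)** *A solution of $\partial_tS+\mathcal L_KS=0$ is determined by its part $S_0$ of degree zero in $w$.*

To see this, suppose $S_0=0$. Take the lowest degree $N\ge1$ that occurs, and in it the highest power of $x$. Then $(\partial_t+G)\Omega_N=0$, and the terms of highest degree in $p,q,\xi_i$ give $\Omega_N=0$.

We have $[\mathcal L_K,\mathcal L_Z]=\mathcal L_{[K,Z]}$. Hence (U2) shows that commuting equations (2) have the same invariant operators among those independent of $x$ and $t$.

### Explicit dependence on $x$, $t$ and $w$

The derivatives $\partial_x,\partial_t,\partial_w$ preserve (6), and $\partial_tS_0=[\omega(D),S_0]$. If $S_0$ is independent of $x$, it is independent of $t$. By (U2) the same is then true of $S$, and we call $S$ *autonomous*.

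Otherwise, repeated application of $\partial_x$ gives an invariant operator with

$$S_0=\big(x+t\,\omega'(D)\big)s_1(D)+s_0(D),\qquad s_1\ne0. \tag{10}$$

Then $\partial_xS$ and $\partial_tS$ are autonomous, with degree-zero parts $s_1(D)$ and $\omega'(D)s_1(D)$. We exclude (10) at the end of Sec. V. Until then $S$ is autonomous and nonzero.

Write $S=s(D)+V$, where $s$ is odd and monic of degree $k$ and $V$ vanishes at $w=0$. Put $s(z)=z\sigma(z)$. For $p+q+r=0$ define

$$e=p^2+pq+q^2,\qquad g=\frac{\omega(p)+\omega(q)+\omega(r)}{pqr},\qquad \rho_p=\frac{K_2(q,r)}{qr\,g},$$

and define $\rho_q,\rho_r$ cyclically. The polynomials $e$ and $g$ are symmetric and even, and $\rho_p$ is a rational function of $p$ and $e$. For $N=1$, (9) gives

$$\Omega_1(p,q)=\sigma(p)\rho_p-\sigma(q)\rho_q . \tag{11}$$

The degree-zero part of $\partial_wS$ is $\Omega_1(-z,z)$, that is, (11) at $r=0$. There $g=(\omega'(z)-\omega'(0))/z^2\neq0$. Since $S$ is polynomial in $w$, some nonzero autonomous invariant operator is independent of $w$. Applying (11) to it, we find that

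$$\rho_p\big|_{r=0}\ \text{ is an even function of }p. \tag{12}$$

It follows from (11), (12) and (U2) that $\partial_wS=0$ for every autonomous $S$.

Induction in (9) gives $\deg\Omega_N\le k-N$. Thus $S$ is a polynomial in $D,u,u_1,\dots$ of weight at most $k$, where $D$ has weight 1. In particular $V$ has order at most $k-2$, and its coefficient of $D^{k-2}$ is a multiple of $u$.

For $N=2$, (9) gives

$$G\Omega_2+\big[K_2(p,\xi)\Omega_1(p+\xi,q)+K_2(q,\xi)\Omega_1(p,q+\xi)+(\xi\leftrightarrow\eta)\big]+K_2(\xi,\eta)\Omega_1(p,q)$$
$$+K_3(p,\xi,\eta)s(q)-K_3(q,\xi,\eta)s(p)=0. \tag{13}$$

By (11) and (12), $\Omega_1(0,q)$ is even, and it vanishes at $q=0$. So $\psi(q)=\Omega_1(0,q)/q$ is an odd polynomial. Setting $p=0$ in (13) and renaming the variables, we get

$$\Omega_2(0,q;p,r)=-\big[\rho_p\psi(p)+\rho_q\psi(q)+\rho_r\psi(r)\big],\qquad p+q+r=0. \tag{14}$$

The right sides of (11) and (14) must be polynomials.

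### Constant coefficients

If $V=0$, then (9) says that

$$K(p,J)s(q)=K(q,J)s(p)\qquad (J\ne\emptyset). \tag{15}$$

Here $p$ and $q$ are independent, so $s(p)$ divides $K(p,J)$. By symmetry, $K_N=s(\xi_1)\cdots s(\xi_N)h_N$ for $N\ge2$. Equation (15) becomes $h(p,J)=h(q,J)$. This is the Helmholtz condition for the polynomial in $v$ with symbols $h_N$, so (5) holds. Conversely, (5) has the variational operator $s(D)$, with

$$L=-\tfrac12v\big(w_t-\omega(D)w\big)+H[v].$$

If $K_N\ne0$ for some $N\geq2$, then $Nk\le n+1-N$, whence $k\le(n-1)/2$. Moreover, (15) then determines $s(p)/s(q)$. A nonlinear equation therefore has at most one invariant operator with constant coefficients, up to a factor.

## III. Lagrangian fifth-order equations

For (1) we have $g=5e$, $K_3=2C\xi_1\xi_2\xi_3$ and

$$\rho_p=\alpha+\beta\frac{p^2}{e},\qquad \alpha=\frac{3A-B}5,\quad \beta=\frac{B-2A}5 . \tag{16}$$

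The operator $D$ is invariant exactly when $\beta=0$, which is the condition of [4].

**Proposition 1.** *Let (1) be nonlinear, and let $S$ be an autonomous invariant operator with $s=z^k$, $k\geq3$. Then either (1) is the Lax equation and $S=E$, or it is the SK or KK equation and $S=F$.*

*Proof.* By (9), $S$ is homogeneous of weight $k$. Put $\kappa=k-1$. Then

$$K_2(p,q)=5pq\big[(\alpha+\beta)e+\beta pq\big],\qquad \Omega_1(p,q)=\alpha(p^\kappa-q^\kappa)+\beta\,\frac{p^{\kappa+2}-q^{\kappa+2}}{e}.$$

Set $\xi=-p$ and $\eta=-q$ in (13), so that $G=0$. Write

$$U=p^\kappa-q^\kappa,\qquad W=p^4q^\kappa-q^4p^\kappa,\qquad \Delta=p^4+p^2q^2+q^4 .$$

Since $\Omega_1(p-q,q)+\Omega_1(p,q-p)=\Omega_1(p,-q)$, we obtain

$$K_2(p,q)\Omega_1(p,q)+K_2(p,-q)\Omega_1(p,-q)+5\alpha(\alpha+\beta)W-2Cp^2q^2U=0 .$$

Using $(p^2+q^2)(p^{\kappa+2}-q^{\kappa+2})=\Delta U+W$, the first two terms add up to $10p^2q^2[(\alpha+\beta)^2U+\beta^2W/\Delta]$. As $\alpha+\beta=A/5$, this gives

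$$\Big[\alpha(\alpha+\beta)+\frac{2\beta^2p^2q^2}{\Delta}\Big]W=\frac25\Big(C-\frac{A^2}5\Big)p^2q^2U. \tag{17}$$

For $k=3$ we have $W=p^2q^2U$. Hence $\beta=0$ and $C=3A^2/10$, and (11) gives $S=E$.

For $k\ge5$ the left side of (17) is $O(p^4)$ as $p\to0$, so $C=A^2/5$. If $k\ge7$, then $W\neq0$. This forces $\alpha=\beta=0$ and makes the equation linear. Thus $k=5$, and

$$\Omega_1=(p^2-q^2)\big[\alpha(p^2+q^2)+\beta(p^2-pq+q^2)\big].$$

By weight and skew-adjointness, the quadratic part of $S$ is $\nu(u^2D+uu_1)$. Its symbol is $\Omega_2=\nu\,\xi\eta(q-p)$. We have $\psi=-(\alpha+\beta)q^3$, and for $p+q+r=0$

$$G_3=3pqr,\qquad G_5=5e\,pqr. \tag{18}$$

So (14) gives $\nu=(\alpha+\beta)(3\alpha+5\beta)$. These values of $\Omega_1$ and $\Omega_2$ are the symbols of (4).

Finally, (13) at $(p,q,\xi,\eta)=(1,-3,1,1)$ reads

$$960\nu-50(3\alpha+4\beta)(13\alpha+19\beta)+90(7\alpha+4\beta)(5\alpha+7\beta)-40(3\alpha+4\beta)(10\alpha+13\beta)-2400(\alpha+\beta)^2=0 .$$

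The left side equals $480(\alpha+2\beta)(\alpha-\beta)$. Hence $B=A$ or $2B=5A$. ∎

For the converse we use two known results. The operator $E$ is invariant for the Lax equation [6,7]. For the SK and KK equations, $D^{-1}FD^{-1}$ is the symplectic operator of [9,10], which means that $F$ is invariant for their potential forms. By (U2), $E$ and $F$ are invariant for the whole of the respective hierarchies, as is $D$ for the Lax hierarchy.

Both operators have the form $S=\theta'-\theta'^*$, with

$$\theta_E=\tfrac12u_2+\tfrac A{10}u^2,\qquad \theta_F=\tfrac12u_4+\tfrac B5uu_2+\tfrac{2B-A}{10}u_1^2+\tfrac{A(2B-A)}{150}u^3 .$$

For such an operator, Cartan's formula gives $\mathcal L_KS=(SK)'-(SK)'^*$. Thus $SK$ satisfies the Helmholtz condition, and $S(w_t-K)=\delta L/\delta w$ with

$$L=-\theta\,w_t-\int_0^1w\,(SK)[\lambda w]\,d\lambda . \tag{19}$$

This proves that all the operators listed in the Theorem are variational.

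## IV. Trace formula and negative flow

We return to the general equation (2). A denominator is called *admissible* if it is a product of polynomials, each in a single partial sum. The degree of a rational function is the degree of its numerator minus that of its denominator.

**Proposition 2.** *Let $S=s(D)+V$ be an autonomous invariant operator with $V\ne0$. Then $V_1\ne0$. Moreover, there is a flow $Y$, depending only on $S$, with the following properties.*

1. *It commutes with every equation (2) for which $S$ is invariant.*
2. *Its symbols have admissible denominators.*
3. *Its linear part satisfies $f(\xi)\sim c\,\xi^{-\ell}$ at infinity, with $c\neq0$ and $\ell\geq k$ odd.*

*If $s=z^k$ and $V_1$ is homogeneous of degree $k-1-d$, then $f=c\,\xi^{-k-2d}$.*

The flow comes from a determinant of $S$. The construction is modelled on Adler's trace [17] and on the perturbation determinants used for conservation laws in [18].

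*Proof.* **The trace.** Let $M$ be an operator series whose symbols have as denominators products of factors $s(z)$ and $s(z+\xi_J)$. For $N\geq1$ restrict $M_N$ to the hyperplane $\xi_{[N]}=0$, and regard it as a rational function of $z$ over the function field of the hyperplane. Each pole can be written uniquely as $a+\lambda$, where $a\in\mathbb C$ and $\lambda$ is an integer combination of the $\xi_i$ on the hyperplane. Define

$$(\operatorname{Tr}M)_N=\sum_{\text{poles }a+\lambda}\ \operatorname*{Res}_{z=a+\lambda}\,(z-\lambda)M_N(z).$$

This functional vanishes on differential operators. It is unchanged by $z\to z+\xi_J$, so (7) gives $\operatorname{Tr}M\tilde M=\operatorname{Tr}\tilde MM$. It also commutes with $\partial_K$. The reason is that each substitution in (7) is an embedding of function fields which fixes $\mathbb C$ and preserves integer combinations.

Put $X=s(D)^{-1}V$ and $\Gamma=\operatorname{Tr}\log(1+X)$. Only finitely many terms contribute in each degree. By (6),

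$$\partial_K\Gamma=\operatorname{Tr}\big(S^{-1}\partial_KS\big)=-\operatorname{Tr}\big(K'+K'^*\big)=0 . \tag{20}$$

The denominators of $\Gamma_N$ come from differences of poles. They are products of polynomials in the $\xi_J$, with $J$ proper and nonempty.

**The lowest term.** The symbol of $\operatorname{Tr}X$ is the coefficient of $z^{k-2}$ in $V$, restricted to the hyperplane. That coefficient is the symbol of a multiple of $u=Dw$, so $\operatorname{Tr}X=0$.

Let $m\ge1$ be least with $V_m\neq0$. Then $\Gamma_N=0$ for $N<2m$, and $\Gamma_{2m}$ comes from $-\frac12\operatorname{Tr}X^2$. For a splitting $I\sqcup J=[2m]$ with $|J|=m$, put $\eta=\xi_J$ and

$$\Phi(z)=\frac{V(z+\eta;I)\,V(z;J)}{s(z)\,s(z+\eta)},\qquad \Psi_{IJ}=\eta\sum_{s(a)=0}\operatorname*{Res}_{z=a}\Phi .$$

Since $\Phi=O(z^{-4})$, the residues of $\Phi$ sum to zero, and so do those of $z\Phi$. The trace of $\Phi$ is therefore $-\Psi_{IJ}$. By cyclicity $\Psi_{IJ}=\Psi_{JI}$, and $\Gamma_{2m}=\sum\Psi_{IJ}$, summed over unordered splittings.

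We claim that $\Psi_{IJ}\ne0$. Take the variables in $J$ generic and purely imaginary, with $|\eta|$ large, and take those in $I$ to be their negatives. The line $z=y-\eta/2$, $y\in\mathbb R$, separates the zeros of $s(z)$ from those of $s(z+\eta)$. As $S$ is real,

$$\Psi_{IJ}=\pm\frac{\eta}{2\pi i}\int_{\mathbb R}\left|\frac{V(y-\eta/2;J)}{s(y-\eta/2)}\right|^2dy\neq0 . \tag{21}$$

Next, $V(z;J)$ is $\prod_{i\in J}\xi_i$ times a polynomial of degree at most $k-2m$. Write the sum of residues as an integral over $|z|=|\eta|/2$. This shows that $\Psi_{IJ}=\xi_1\cdots\xi_{2m}\tilde\Psi_{IJ}$, where $\tilde\Psi_{IJ}$ has degree at most $2-4m<0$. Its denominator is a polynomial in $\xi_J$.

Suppose $m\ge2$. The lowest part of (20) is $\sum_i\omega(\xi_i)\,\Gamma_{2m}=0$, so $\Gamma_{2m}=0$. Different splittings have coprime denominators, so each $\tilde\Psi_{IJ}$ must be a polynomial. Its degree is negative, so it vanishes, contrary to (21).

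Hence $m=1$, and $\Gamma_2(-\xi,\xi)$ is a nonzero even rational function of degree at most 0. In the homogeneous case it is homogeneous of degree $-2d$.

**The flow.** Let $\gamma([N])=\Gamma(-\xi_{[N]},[N])$ be the gradient of $\Gamma$. Write out (20) in the variables $\xi_0,\dots,\xi_N$, and split the sum in (7) according to whether $J$ contains 0. The result is $\partial_K\gamma+K'^*\gamma=0$.

Put $Y=S^{-1}\gamma$. By (6),

$$S(\partial_KY-K'Y)=\partial_K\gamma+K'^*\gamma=0,$$

so $[K,Y]=0$. The denominators of $Y$ are admissible, and its linear part is $f=\Gamma_2(-\xi,\xi)/s(\xi)$. ∎

## V. Lagrangian hierarchies

We now compare the resonances of $K$ with those of $Y$, an idea that goes back to Zakharov and Schulman [19]. Put

$$\Theta_2=\xi_0\xi_1\xi_2,\qquad \Theta_3=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3),\qquad \Theta_N=1\ \ (N\geq4).$$

For odd $n\geq3$ and odd $\ell\geq1$ define the polynomials

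$$g_n=G_n/\Theta_N,\qquad T_\ell=(\xi_0\cdots\xi_N)^\ell\, G_{-\ell}.$$

**Lemma.** *(i) No partial sum divides $g_n$.*

*(ii) For $N=2$, $e$ divides $g_n$ if and only if $3\nmid n$. The greatest common divisor of $g_n$ and $T_\ell$ divides $e^2$, and it is 1 if $3\mid\ell$.*

*(iii) For $N\ge3$, $g_n$ and $T_\ell$ are coprime.*

The location of the roots of $G_n$ for $N=2$ is classical; see [20]. We count sign changes as in [21].

*Proof.* Let $N=2$, with variables $p,q,r$. A homogeneous symmetric polynomial is a monomial in $e$ and $pqr$ times a polynomial in $\zeta=e^3/(pqr)^2$. Counting monomials, the degree in $\zeta$ is at most $\lfloor(n-3)/6\rfloor$ for $G_n$ and at most $\lfloor\ell/3\rfloor$ for $T_\ell$.

Take $(p,q,r)=(\exp i\chi,\exp(-i\chi),-2\cos\chi)$. Then $\zeta=(4\cos^2\chi-1)^3/(4\cos^2\chi)$ decreases strictly on $[0,\pi/2)$ and vanishes at $\pi/3$.

The function $G_n=2\cos n\chi-(2\cos\chi)^n$ has sign $(-1)^j$ at the points $j\pi/n\in[\pi/3,\pi/2)$. This gives $(n-1)/2-\lceil n/3\rceil=\lfloor(n-3)/6\rfloor$ roots with $\zeta<0$.

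Likewise, $G_{-\ell}=2\cos\ell\chi-(2\cos\chi)^{-\ell}$ has sign $(-1)^j$ at the points $j\pi/\ell\in[0,\pi/3]$. This gives $\lfloor\ell/3\rfloor$ roots with $\zeta>0$.

All the roots are thus accounted for. Up to constant factors,

$$g_n=e^a\prod\big(e^3-\zeta_i(pqr)^2\big),\qquad T_\ell=e^{a'}\prod\big(e^3-\zeta_i'(pqr)^2\big),\qquad \zeta_i<0<\zeta_i' .$$

Here $a=0,1,2$ for $n\equiv3,5,1\pmod 6$, and $a'$ is the remainder of $\ell$ modulo 3. This proves (i) and (ii) for $N=2$.

For $N\ge3$, restrict to $\xi_N=0$. Then $T_\ell$ becomes $(\xi_0\cdots\xi_{N-1})^\ell$. If $N=3$, $g_n$ becomes minus the $g_n$ for $N=2$, which gives (i) and (iii). If $N\ge4$, it becomes the $G_n$ for $N-1$, which no $\xi_i$ divides, and (iii) follows.

Finally, let $N\ge4$. On $\xi_J=0$ the polynomial $G_n$ splits into two power sums in independent sets of variables. One of them involves at least three of $\xi_0,\dots,\xi_N$ and so is nonzero. This gives (i). ∎

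In Steps 1–4, $K$ is nonlinear and $S$ is an autonomous invariant operator with $V\ne0$. In particular $k\ge3$.

### Step 1. Leading parts

Let $\mu\ge1$ be the largest number such that $\deg K_N\le n-(N-1)\mu$ for all $N$. By induction in (8) and (9),

$$\deg S_N\le k-N\mu,\qquad \deg Y_N\le-\ell-(N-1)\mu .$$

Let $K^0,S^0,Y^0$ consist of the homogeneous parts of exactly these degrees. Then $K^0$ is nonlinear, $S^0$ is invariant for $K^0$, and $[K^0,Y^0]=0$. The denominators of $Y^0$ are products of partial sums.

We claim that $S^0\ne D^k$. If $k=3$, then $V$ is a nonzero multiple of $uD+Du$. Hence $\mu=1$ and $V$ survives in $S^0$.

Let $k\ge5$ and suppose $S^0=D^k$. Take the least $N\ge2$ with $K^0_N\ne0$. By (15), $(\xi_1\cdots\xi_N)^k$ divides $K^0_N$. By (8), $G_nY^0_N=c\,G_{-\ell}K_N^0$. The Lemma shows that $g_n$ divides $e^2K_2^0$ if $N=2$, and divides $K_N^0$ if $N\geq3$. Since $g_n$ is prime to the $\xi_i$, we get $\deg K_N^0\ge n-7+2k>n$, a contradiction.

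### Step 2. Quadratic terms

In Steps 2 and 3, $\rho$, $\psi$ and $Y$ refer to the pair $(K^0,S^0)$.

Proposition 2 gives $S_1^0\ne0$, so $K_2^0\ne0$ by (11). Thus $\mu=1+d$ with an integer $d\geq0$. The function $\rho_p$ is homogeneous of degree $-d$, and $\ell=k+2d$.

By (8) and the Lemma, the reduced denominator of $\rho_p$ is $e^a$ with $a\le2$, and $a=0$ if $3\mid\ell$. If $a=0$, then $d=0$ and $\rho_p$ is constant.

Let $a\ge1$. On $e=0$ the numerator of $\rho_p$ is a nonzero multiple of $p^{2a-d}$, and $q/p$ is a primitive cube root of unity. Since (11) is a polynomial,

$$k-1+2a-d\equiv0,\qquad\text{and hence}\qquad \ell\equiv1+a\pmod3 .$$

This excludes $a=2$. So $a=1$ and $d\le2$.

If $d=1$, then $\rho_p=cp/e$, which violates (12).

If $d=2$, then $\rho_p=c/e$, $k\equiv1\pmod 6$ and $\psi=-cq^{k-4}$. The right side of (14) is $c^2G_{k-4}/e$. By the Lemma this is not a polynomial, because $3\mid k-4$.

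Hence $\mu=1$, and $\rho_p=\alpha+\beta p^2/e$ with $(\alpha,\beta)\ne(0,0)$.

### Step 3. A fifth-order symmetry

By (U1) there is a flow $Z$ with linear part $\xi^5$ that commutes with $K^0$ and $Y$. We show by induction that $Z_N$ is a polynomial divisible by $\xi_1\cdots\xi_N$.

For $N=2$, (8) gives $Z_2=(5e/g_n)K^0_2$. This is a polynomial of the required kind, by Step 2.

For $N\ge3$, the relation $[K^0,Z]=0$ shows that $G_nZ_N$ is a polynomial divisible by $\xi_1\cdots\xi_N$. For $N=3$ this polynomial is also divisible by $\Theta_3$. Indeed, on $\xi_2=-\xi_1$ we have $G_5=0$, and the remaining terms are

$$K^0_2(\xi_i,\xi_j)Z_2(\xi_i+\xi_j,\xi_l)-Z_2(\xi_i,\xi_j)K^0_2(\xi_i+\xi_j,\xi_l).$$

The term with $\{i,j\}=\{1,2\}$ vanishes because $K_2^0(0,\cdot)=Z_2(0,\cdot)=0$. In each of the other two, the symmetric even function $5e/g_n$ is evaluated on opposite triples, so the two products cancel.

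Thus $g_nZ_N$ is a polynomial for each $N\geq3$. On the other hand, $[Z,Y]=0$ shows that the denominator of $T_\ell Z_N$ is a product of partial sums. By the Lemma, $Z_N$ is a polynomial. It is divisible by $\xi_1\cdots\xi_N$, because no $\xi_i$ divides $G_n$.

Since $Z_N$ is homogeneous of degree $6-N$, it vanishes for $N\ge4$. So $Z$ is the potential form of a nonlinear equation (1), with the same $\alpha$ and $\beta$. By (U2), $S^0$ is invariant for $Z$. Proposition 1 leaves two cases: $Z$ is the Lax equation and $S^0=E$, or $Z$ is the SK or KK equation and $S^0=F$.

### Step 4. Terms of lower weight

The coefficient of $D^{k-2}$ in $S$ is a constant plus a nonzero multiple of $u$. We remove the constant by a shift $w\to w+cx+c't$, with $c'$ chosen so that $K$ acquires no constant term. The shift leaves $K^0$ and $S^0$ unchanged. The new $\omega$ is still odd, since the degree-zero part of (6) is $s(z)[\omega(z)+\omega(-z)]=0$.

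We claim that now $S=S^0$. For $k=3$ this is clear.

For $k=5$ we have $\sigma(p)=p^4+\sigma_0$. In both the SK and KK cases, $\beta$, $\alpha+\beta$ and $\alpha+4\beta$ are nonzero. Let $Q$ be the reduced denominator of $\rho_p$ for the full equation. It divides $g$, so by the Lemma it is prime to $\sigma(p)\sigma(q)\sigma(r)$. By (11), it is also the denominator of $\rho_q$ and $\rho_r$.

Multiply (14) by $\sigma(p)\sigma(q)\sigma(r)$ and use (11). We find that $Q$ divides

$$\psi(p)\sigma(q)\sigma(r)+\psi(q)\sigma(r)\sigma(p)+\psi(r)\sigma(p)\sigma(q),$$

whose leading part is $(\alpha+\beta)(pqr)^3e$. The leading part of $Q$ also divides $g_n$, so it divides $e$. It is a multiple of $e$, because $\beta\ne0$. By symmetry $Q=e+e_0$ with a constant $e_0$, and

$$\rho_p=\alpha+\frac{\beta p^2+b_1p+b_0}{e+e_0}.$$

On the conic $Q=0$, the numbers $p,q,r$ are the three roots of $X^3+e_0X=pqr$. By (11), the polynomial $(X^4+\sigma_0)(\beta X^2+b_1X+b_0)$ takes the same value at all three roots. It is therefore a polynomial in $X^3+e_0X$. Comparing coefficients gives

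$$b_1=0,\qquad b_0=2\beta e_0,\qquad \sigma_0=e_0^2 .$$

Then (11) yields $\psi(q)=-(\alpha+\beta)q^3-\beta e_0q$. By (18), the numerator of the polar part of (14) on $Q=0$ is

$$\beta\sum_{X=p,q,r}(X^2+2e_0)\big[(\alpha+\beta)X^3+\beta e_0X\big]=\beta(\alpha+4\beta)\,e_0\,pqr .$$

This must vanish, so $e_0=0$. Hence $s$ and $\Omega_1$ are homogeneous. The rest of $S$ is a multiple of $u^2D+uu_1$, by weight and skew-adjointness. Thus $S=S^0$.

The operator $S$ is now invariant for both $K$ and $Z$, so both commute with the flow $Y$ that Proposition 2 attaches to $S$. Applying (U1) to $Y$ gives $[K,Z]=0$.

Each homogeneous component of $K$ then commutes with $Z$ and is determined by its linear part. A component with linear part $\xi^m$ has quadratic symbol $G_mZ_2/G_5$. When $\beta\ne0$, the Lemma shows that this is a polynomial only if $3\nmid m$. So $K$ belongs to the hierarchy of $Z$.

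### Step 5. The number of operators

Suppose first that all autonomous invariant operators have constant coefficients. By Sec. II, they are the multiples of a single $s(D)$, and (5) holds.

Otherwise, after a shift, $K$ belongs to one of the three hierarchies.

In the Lax case, an operator with non-constant coefficients has order 3 by Step 3, and one with constant coefficients is a multiple of $D$. By (U2) the autonomous operators are spanned by $D$ and $E$.

In the SK and KK cases no operator has constant coefficients. The leading part of (11) would give $p^\kappa(\alpha e+\beta p^2)=q^\kappa(\alpha e+\beta q^2)$, which is impossible when $\beta(\alpha+\beta)\ne0$. So every nonzero autonomous operator has order 5, and all are multiples of $F$.

It remains to exclude (10). This requires two autonomous operators whose orders differ by $n-1$. Hence $n=3$ and $s_1$ is a multiple of $z$. After a change $x\to x+ct$, we have

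$$K=u_2+\tfrac a2u^2,\qquad a\neq0,\qquad E=D^3+\tfrac a3(uD+Du).$$

By (U2) we may write $S=xD+\frac12+3tE+R$, with $R$ skew-adjoint and independent of $x$ and $t$. Since

$$\mathcal L_K\big(xD+\tfrac12\big)=-3D^3-\tfrac a2(uD+Du),$$

equation (6) becomes $\mathcal L_KR=-\frac a2(uD+Du)$. By (9), the part of the left side linear in $w$ has a symbol that vanishes at $p=0$. The symbol of the right side is $-\frac a2(p^2-q^2)$, which does not. This contradiction completes the proof of the Theorem. ∎

## VI. Conclusion

We have found all Lagrangian equations of the form (2), together with all their variational operators. Two consequences bear directly on [4].

First, a nonlinear equation (1) is Lagrangian if and only if

$$B=2A,\qquad\text{or}\qquad C=\tfrac15A^2\ \text{ and }\ (B-A)(2B-5A)=0 .$$

The SK and KK equations have the local Lagrangians (19). The Lax equation has exactly two independent variational operators. Every other nonlinear equation with $B=2A$, the Ito equation among them, has only the multiples of $D$. From order seven on, constant-coefficient multipliers of higher order appear. For example, $w_t=w_{7x}+w_{3x}^2$ has the operator $D^3$.

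Second, the Lax hierarchy can be singled out without an ansatz for a recursion operator. Let a nonlinear equation (2) have the form $u_t=D\,\delta H/\delta u$. Suppose that it is also Hamiltonian with respect to a differential operator $P$ that is not a multiple of $D$. The Fréchet derivative $K_u$ of $K=\delta H/\delta u$ with respect to $u$ is self-adjoint, and $K'=K_uD$. The invariance of $P$ under the flow [14],

$$\partial_KP=DK_uP-PK_uD,$$

is then exactly (6). Hence the equation belongs to the Lax hierarchy, and $P$ is a combination of $D$ and $E$. Compatibility of the two Hamiltonian structures is a conclusion here and need not be assumed.

The proof uses real coefficients in (21) and the weight bound in the identity $\operatorname{Tr}X=0$. Complex equations, equations of modified-KdV weight and nonlocal multipliers are not covered.
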